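\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Almost Equilateral Quadrilaterals that Tile the Sphere, Edge-to-Edge or Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all almost equilateral quadrilaterals (edge combination $a^3b$) that tile the sphere by congruent copies, without assuming the tiling to be edge-to-edge. Besides the tiles of the edge-to-edge classification, there are exactly one infinite sequence, three quadrilaterals cut from Platonic solids, and one sporadic quadrilateral. The last has angles $\frac67\pi,\frac47\pi,\frac37\pi,\frac27\pi$ and tiles with $28$ copies.
\end{abstract}

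\section{Introduction}

This paper is about tilings of the sphere by congruent quadrilaterals in which a corner of one tile may lie inside an edge of another. When this is forbidden, the tiling is edge-to-edge and the classification is complete. Its hardest case is the edge combination $a^3b$. That case was settled by Cheung, Luk and Yan \cite{cly}, again by Cheung and Luk \cite{cl} through Diophantine analysis, and independently by Liao, Qian, Wang and Xu \cite{lw,lqwx}.

Both \cite{cl} and \cite{cly} point to non-edge-to-edge tilings as a next problem. The existing classifications of such tilings concern special classes of triangles \cite{da,dd,chlw} and regular polygons \cite{aehj}. For general quadrilaterals we know only of examples, notably those that Liao, Shu and Wang \cite{lsw} obtain from pentagons with a flat angle.

An \emph{almost equilateral quadrilateral} is a simple spherical quadrilateral $ABCD$ with $DA=AB=BC=a$ and $CD=b\ne a$. Its angles at $A,B,C,D$ are $\alpha,\beta,\gamma,\delta$. It need not be convex, but no angle equals $\pi$, since the tile would then be a triangle. ``Up to symmetry'' refers to the exchange $\alpha\leftrightarrow\beta$, $\gamma\leftrightarrow\delta$. As in \cite{cl}, at least three tiles meet at each vertex, which is automatic for convex tiles. The number of tiles is $f$.

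An \emph{earth map tile} has $\alpha+\gamma+\delta=2\pi$ and $\beta=\frac4f\pi$ for an even $f\ge6$. These are the tiles of the earth map tilings $E,E',E'',E'''$ of \cite{cl}. We write $T(\alpha,\gamma)$ for the almost equilateral quadrilateral with the given $\alpha,\gamma$ and with $\beta+\delta=\pi$. The tiles of $QP_6$ and $S2$ in \cite{cl} are $T(\frac23\pi,\frac12\pi)$ and $T(\frac12\pi,\frac34\pi)$.

\begin{theorem*}
An almost equilateral quadrilateral tiles the sphere, edge-to-edge or not, if and only if up to symmetry it is one of the following.
\begin{enumerate}
\item An earth map tile, or the tile of one of the edge-to-edge tilings $S_{12}1$, $S_{16}1$, $S2$, $S4$, $S5$, $S6$, $QP_6$.
\item $T((1-\frac1l)\pi,\frac2l\pi)$ for an integer $l\ge4$, with $f=4l$.
\item $T(\frac12\pi,\frac23\pi)$ with $f=24$, or $T(\frac25\pi,\frac23\pi)$ or $T(\frac23\pi,\frac25\pi)$ with $f=60$.
\item The quadrilateral $R$ with $(\alpha,\beta,\gamma,\delta)=(\frac67\pi,\frac47\pi,\frac37\pi,\frac27\pi)$, with $f=28$.
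\end{enumerate}
The quadrilaterals in the last three items admit no edge-to-edge tiling.
\end{theorem*}

In particular $f$ is always even, and the only non-convex tiles are earth map tiles. The tilings we give for the second and third items are degenerate forms of known pentagonal tilings, namely earth map tilings \cite{ly,lsw} and pentagonal subdivisions \cite{wy}. What is new is that the list is complete and, as far as we know, the tiling by $R$. The latter also yields a tiling by $84$ congruent triangles with angles $\frac37\pi,\frac27\pi,\frac13\pi$.

The theorem classifies tiles. We do not enumerate all the non-edge-to-edge tilings by each tile, and in that respect the result is less detailed than \cite{cl}.

We take from \cite{cl,lw} the division into rational and non-rational angles, and we rely on the work of Coolsaet \cite{co} and Myerson \cite{my}. Without the edge-to-edge assumption, the parity lemma of \cite{cl} fails. Its main replacement is Lemma \ref{types}, which keeps the largest angle away from the interiors of edges.

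Section \ref{tools} develops the tools and reduces the problem to two situations. Sections \ref{rat} and \ref{nonrat} treat them for rational and non-rational angles. Section \ref{geom} constructs the tilings.

\section{Basic Tools}\label{tools}

\subsection{Concepts and Notations}

From now on angles and lengths are in units of $\pi$, so that $\sin\frac12=1$. Put $\eps=\frac4f$. Then $a<1$ and
\begin{equation}\label{sum}
\alpha+\beta+\gamma+\delta=2+\eps .
\end{equation}
A corner is named by its angle, and corners with different names are distinguished even if their values agree. An edge is named starting from the corner under discussion. For example, the edges of $\delta$ are $DA$ and $DC$.

\subsubsection*{Vertex}

A vertex is a \emph{half vertex} if it lies inside an edge of some tile. We call that edge \emph{the line} at the vertex. Other vertices are \emph{full}. We write $\alpha^2\beta$ for a full vertex and $[\beta\gamma]$ for a half vertex, with angle sums $2$ and $1$. The notation $\alpha^2\cdots$ means a vertex with at least two $\alpha$. The \emph{degree} is the number of corners.

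Let $v$ and $h$ be the numbers of full and half vertices. The tiling is edge-to-edge exactly when $h=0$. Summing angles and counting corners give
\begin{equation}\label{count}
2v+h=2f+4,\qquad \sum_{\text{full}}(4-\deg)+\sum_{\text{half}}(2-\deg)=8 .
\end{equation}
So at least eight full vertices have degree $3$, and $f\ge7$ if $h>0$. At most one angle of the tile is reflex, since otherwise $v\ge2f$.

Each corner occurs $f$ times. Hence if one vertex has more $\theta$ than $\rho$, then another has more $\rho$ than $\theta$. We refer to such arguments as \emph{counting}.

\subsubsection*{Fault}

At a vertex, each edge of a corner either \emph{faces} an edge of the next corner or lies on the line. Two facing edges of equal length are \emph{matched}, and their far corners are then adjacent at a vertex. This is the adjacent angle deduction of \cite{wy,cl}.

If the lengths differ, we have a \emph{mismatch}. The far corner of the shorter edge is then at a half vertex, with that edge on the line. The two corners at a mismatch are its \emph{$a$-end} and \emph{$b$-end}, according to the lengths of their facing edges.

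Extend an unmatched edge in both directions until both sides have a corner at the same point. If this never happens, we get a \emph{fault circle}. Otherwise we get an arc, which we call a \emph{fault}. Each half vertex is interior to exactly one fault or fault circle, and the ends of faults are exactly the mismatches. We record a fault by the edge lengths along its two sides, as in $(ab\,|\,ba)$.

\subsection{Technique}

\subsubsection*{Combinatorics}

\begin{lem}\label{mis}
A full vertex with an odd total number of $\gamma$ and $\delta$ has a mismatch. There are at most $2h$ mismatches, and equality forces every fault to be $(aa\,|\,b)$ or $(bb\,|\,a)$. If $b>a$, then $\gamma$ is a $b$-end at most $h$ times, and so is $\delta$.
\end{lem}

\begin{proof}
An odd number of $b$-edges cannot be matched in pairs. A fault has two ends and at least one half vertex. If it has only one half vertex, it is $(aa\,|\,b)$ or $(bb\,|\,a)$. The $b$-ends of $(aa\,|\,b)$ are one $\gamma$ and one $\delta$.
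\end{proof}

\begin{lem}\label{short}
Suppose $b<a$ and $\gamma$ is at no half vertex. Then $\delta$ is never a $b$-end. If exactly one of the four corners appears at half vertices, it is $\delta$.
\end{lem}

\begin{proof}
A $b$-end $\delta$ would put $\gamma$ at a half vertex. If $\delta$ is also at no half vertex, then there are no faults. An edge of a fault circle has two different corners at half vertices.
\end{proof}

\begin{lem}\label{long}
Suppose $b>a$ and neither $\alpha$ nor $\gamma$ is at a half vertex.
\begin{enumerate}
\item Every half vertex lies on a fault $(aa\,|\,b)$ or $(ab\,|\,ba)$. Every $a$-end is $\alpha$ or $\gamma$, and $\delta$ can be a $b$-end only if $b=2a$.
\item Suppose also that $\alpha\gamma\cdots$ is not a vertex. Then a half vertex on $(aa\,|\,b)$ has an even number of $\delta$. A half vertex on $(ab\,|\,ba)$ has an odd number of $\beta$ and an odd number of $\delta$.
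\end{enumerate}
\end{lem}

\begin{proof}
Every edge has $\alpha$ or $\gamma$ at one end. So there is no fault circle, and each side of a fault has at most two edges. A side with two edges has $\alpha$ or $\gamma$ at both ends. This proves the first part.

It follows that there is no mismatch at a half vertex, so the edges $DC$ off the line are matched in pairs. Without $\alpha\gamma\cdots$, an edge $BC$ cannot be matched with $BA$ or $DA$, so the edges $BC$ off the line are also matched in pairs. On $(aa\,|\,b)$ no $DC$ lies on the line at the half vertex. On $(ab\,|\,ba)$ the $b$-ends are $\gamma$, hence so are the $a$-ends, and the two edges on the line are $BC$ and $DC$.
\end{proof}

\subsubsection*{Geometry}

We quote the following from \cite[Lemmas 2.8--2.10, 2.14, 5.2]{cl}, together with the remark after Lemma 2.10 and the formulae after Lemma 5.1 there. The identity \eqref{cool} is due to Coolsaet \cite{co} in the convex case.

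\begin{lem}\label{known}
In an almost equilateral quadrilateral, $\alpha-\beta$ and $\gamma-\delta$ have the same sign. If $\gamma<1$, then $\beta-\delta$ has the sign of $b-a$. If $\delta<1$, then $\alpha-\gamma$ has the sign of $b-a$. If the quadrilateral is convex, then $\gamma+\delta<1+\beta$. Moreover,
\begin{gather}
\sin\tfrac\alpha2\,\sin(\delta-\tfrac\beta2)=\sin\tfrac\beta2\,\sin(\gamma-\tfrac\alpha2),\label{cool}\\
\cos a=\frac{\sin\alpha\cos\delta+\sin\gamma}{(1-\cos\alpha)\sin\delta}=\frac{\sin\beta\cos\gamma+\sin\delta}{(1-\cos\beta)\sin\gamma},\label{cosa}\\
\sin\gamma\sin b=\big((1-\cos\alpha)\sin\beta\cos a-\sin\alpha\cos\beta\big)\sin a.\label{sinb}
\end{gather}
\end{lem}

By \eqref{cosa}, the angles determine the quadrilateral. If $\beta+\delta=1$, then \eqref{cool} reads $1+2\cos\beta=\sin(\gamma-\frac\alpha2)/\sin\frac\alpha2$. So $T(\alpha,\gamma)$ is unique. Throughout we write
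\[
p=\tfrac\alpha2,\quad q=\tfrac\beta2,\quad r=\gamma-p,\quad s=\delta-q .
\]

Suppose $\alpha>\beta$. Then $\gamma>\delta$ and $\delta<1$, and Lemma \ref{known} gives two types of tile.
\begin{itemize}
\item \emph{Long} ($b>a$): $\alpha>\beta>\delta$ and $\alpha>\gamma>\delta$.
\item \emph{Short} ($b<a$): $\gamma>\alpha>\beta$ and $\gamma>\delta$, with $\delta>\beta$ in the convex case.
\end{itemize}
Let $L$ be the largest angle, which is $\alpha$ for long tiles and $\gamma$ for short ones. For a convex tile let $S$ be the smallest angle, which is $\delta$ or $\beta$ respectively.

\begin{lem}\label{types}
Suppose $\alpha>\beta$.
\begin{enumerate}
\item If the tile is convex, then $L+S>1+\frac\eps2$.
\item The corner $L$ is at no half vertex. If $L^2\cdots$ is a vertex, then the tile is convex and the vertex has degree $3$.
\item If the tile is convex and $2\alpha+\beta\le2$, then $b<2a$.
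\end{enumerate}
\end{lem}

\begin{proof}
For a convex tile $|r-s|<1$, and $\gamma+\delta<1+\beta$ gives $|r+s|<1$. The identity \eqref{cool} can be written as
\[
\frac{\tan\frac12(r-s)}{\tan\frac12(p-q)}=\frac{\tan\frac12(r+s)}{\tan\frac12(p+q)} .
\]
Hence $(r-s)-(p-q)=\beta+\gamma-\alpha-\delta$ has the same sign as $(r+s)-(p+q)=\gamma+\delta-\alpha-\beta$. This sign is negative for long tiles and positive for short ones. In both cases $L+S$ exceeds half the angle sum, which is the first statement.

The second statement is clear if $L>1$. Otherwise it follows from $1-L<S$ and $2-2L<2S$.

For the third, let the bisectors of $\alpha$ and $\beta$ meet at $O$. Reflection in the bisectors gives $OD=OB$ and $OC=OA$. The angle of $\triangle OAB$ at $O$ exceeds $1-p-q\ge p>q$. So $OA,OB<a$ and $b\le OC+OD<2a$.
\end{proof}

If $L^2\cdots$ is not a vertex, then $f$ full vertices contain $L$. By \eqref{count} the other vertices have total angle $4$. For $h>0$ this gives
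\begin{equation}\label{few}
h\le4,\ \text{ at most one full vertex lacks $L$, and if one does then } h\le2 .
\end{equation}

\subsection{Preliminary Cases}

Until the end of Section \ref{nonrat} we consider a tiling with $h>0$.

\begin{prop}\label{sym}
We have $\alpha\ne\beta$.
\end{prop}

\begin{proof}
Otherwise the tile is convex with two angle values $L>S$, each taken twice, and $L+S=1+\frac\eps2$. In this proof we count by values. The half vertices are $[S^k]$, so $S=\frac1k$. Some vertex has more $L$ than $S$, and it must be $L^3$ or $L^2S$.

Suppose $b<a$, so that $L=\gamma=\delta$. A mismatch at $L^3$ would put $L$ at a half vertex. For $L^2S$, the inequality $\gamma+\delta<1+\beta$ gives $S>\frac12$. Both are impossible.

Suppose $b>a$. If $L^3$ is a vertex, then $S=\frac13+\frac\eps2$ must be $\frac12$, and no vertex contains both values. But each corner at $L^3$ has one $a$-edge leading to $L$ and one leading to $S$. As three is odd, two edges of different kinds are matched, a contradiction.

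If $L^2S$ is a vertex, then $S=\eps$ and $f=4k$, and $L$ appears at no other vertex. So there are $f$ vertices $L^2S$, each with a mismatch, and $h\le4$. Lemma \ref{mis} gives $f=8$ and $b=2a$. However, for $\alpha=\beta=\frac34$ and $\gamma=\delta=\frac12$, equations \eqref{cosa} and \eqref{sinb} give $\cos a=2-\sqrt2$ and $\sin b/\sin a=\frac12(1+\sqrt2)\ne2\cos a$.
\end{proof}

From now on $\alpha>\beta$.

\begin{prop}\label{noga}
If the tile is short and $\gamma^2\cdots$ is not a vertex, then up to symmetry it is an earth map tile.
\end{prop}

\begin{proof}
A fault circle consists of edges without $\gamma$, so of $a$-edges. It would have at least three on each side, against \eqref{few}. Thus the unmatched $b$-edges correspond, through their corners $C$, to the ends of faults. Their number is even, so $f$ is even. If $\alpha\gamma\delta$ or $\beta\gamma\delta$ is a vertex, we are done. Assume not.

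Two edges $DC$ cannot be matched at $D$, since that gives $\gamma^2\cdots$. By Lemma \ref{short}, at a full vertex every $DC$ is matched with a $CD$. So a vertex with $\gamma$ either has one $\delta$ and degree at least $4$, or has no $\delta$ and is the end of a fault.

We need eight vertices of degree $3$. By \eqref{few} and Lemma \ref{mis}, this is possible only if there are four faults $(bb\,|\,a)$ whose eight ends all have degree $3$. By \eqref{count}, the half vertices are then $[\delta^2]$. Their edges $DC$ lie on the line, so their edges $DA$ are matched, and $\alpha^2\cdots$ is a vertex.

The ends of a fault have no $\delta$ and only one $\gamma$, so its $a$-edge is $AB$. Thus both $\alpha$ and $\beta$ appear at the ends. Since $\alpha\ne\beta$, all the ends are $\alpha\beta\gamma$. The remaining full vertices are $\gamma\delta\cdots$, and $2\alpha+\gamma+\delta>2$. So $\alpha^2\cdots$ is not a vertex, a contradiction.
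\end{proof}

\begin{prop}\label{noal}
Suppose the tile is long and $\alpha^2\cdots$ is not a vertex. Then the numbers of corners at a vertex satisfy
\begin{equation}\label{term}
\#\delta\le\#\gamma+2\#\alpha\ \text{ (full)},\qquad \#\delta\le\#\gamma+2\ \text{ (half)} .
\end{equation}
If $\alpha\gamma\delta$ is a vertex, then the tile is an earth map tile. Otherwise we can write $\{\beta,\gamma\}=\{u,y\}$ so that $\alpha u^2$ and some $\alpha y^k\delta^n$ are vertices, where $k,n\ge0$, $k+n\ge2$ and $\min(k,n)\le1$.
\end{prop}

\begin{proof}
An edge $BA$ or $DA$ cannot face a $b$-edge, as $\alpha$ would be at a half vertex. Nor can it face another $BA$ or $DA$. Start at a $\delta$ and cross its edge $DA$. We pass a possibly empty run of $\beta$, each entered through $BC$, and then reach an edge $CB$, an edge of $\alpha$, or the line. Different $\delta$ reach different places, which gives \eqref{term}.

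Suppose $\alpha\gamma\delta$ is a vertex and $f$ is odd. Then some fault or fault circle has an odd number of $b$-edges. It has at most six edges and $b>a$, so the numbers of $b$-edges on its two sides differ by one. Hence $b=ka$ for an integer $k\ge2$. The total perimeter $f(3+k)a$ is twice a multiple of $a$, so $k$ is odd and $b\ge3a$.

By $\alpha+\gamma+\delta=2$, equations \eqref{cosa} and \eqref{sinb} become
\[
\cos a=\frac{\cos\alpha}{\cos\alpha-1}<\tfrac12,\qquad \sin\gamma\sin b=-\sin(\alpha+\beta)\sin a .
\]
So $b>1$, the tile is not convex, and $\alpha+\beta>2$. This means $\gamma+\delta<\beta=\eps\le\frac47$. Then all full vertices of degree $3$ contain $\alpha$, so $f\ge8$. Hence $\gamma<\beta\le\frac12$ and $\alpha>\frac32$. The formula above gives $\cos a<0$, while the last expression in \eqref{cosa} is positive. Therefore $f$ is even and the tile is an earth map tile.

Suppose $\alpha\gamma\delta$ is not a vertex. By \eqref{few}, at least seven vertices of degree $3$ contain $\alpha$. If $\alpha\delta^2$ were a vertex, it would be the only one with $\alpha$, against counting. The vertices $\alpha\beta\gamma$ and $\alpha\beta\delta$ exclude each other, and each occurs at most four times by Lemma \ref{mis}. So some $\alpha u^2$ is a vertex. By counting, some vertex contains $\alpha$ but not $u$. It satisfies $ky+n\delta=2u=2y+2\delta-2\eps$, so $\min(k,n)\le1$.
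\end{proof}

\subsection{Strategy}

Apart from earth map tiles, two situations remain.
\begin{itemize}
\item[(I)] The tile is convex, and $L^2x$ is a vertex for some corner $x$, possibly $x=L$.
\item[(II)] The tile is long, $\alpha^2\cdots$ and $\alpha\gamma\delta$ are not vertices, and we have the vertices $\alpha u^2$ and $\alpha y^k\delta^n$ of Proposition \ref{noal}.
\end{itemize}
For rational angles we solve \eqref{cool}. For non-rational angles we use the extra linear relation satisfied by all vertices. In both cases the existence of a half vertex leaves only a few tiles.

\section{Rational Angles}\label{rat}

In this section all four angles are rational. We use \cite[Theorem 4]{my}, with the correction noted in \cite[Section 3]{cl}.

\begin{thm}[Myerson]\label{my}
The rational solutions of $\sin x_1\sin x_4=\sin x_2\sin x_3$ with $0<x_1<x_2,x_3<x_4\le\frac12$ are, up to exchanging $x_2$ and $x_3$, the two families
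\[
(\tfrac\theta2,\tfrac16,\theta,\tfrac12-\tfrac\theta2),\ 0<\theta<\tfrac13;\qquad
(\tfrac16,\tfrac\theta2,\tfrac12-\tfrac\theta2,\theta),\ \tfrac13<\theta\le\tfrac12,
\]
and the fifteen solutions
\begin{align*}
\tfrac1{42}\times{}&\ (2,3,9,16),\ (3,4,10,15),\ (8,9,15,20);\\
\tfrac1{60}\times{}&\ (3,4,16,27),\ (8,9,21,28),\ (5,6,18,25);\\
\tfrac1{30}\times{}&\ (1,2,4,9),\ (2,3,7,14),\ (3,4,8,13),\ (8,9,11,14),\ (1,3,3,11),\\
&\ (7,9,9,13),\ (2,3,5,8),\ (4,5,9,14),\ (3,5,5,9).
\end{align*}
\end{thm}

Any other equality of two products of sines of rational numbers in $[0,\frac12]$ is \emph{trivial}: both products vanish, or the factors agree in pairs.

Coolsaet \cite{co} deduced the list of convex rational tiles. We recall the derivation in our notation. The identity \eqref{cool} is $\sin p\sin s=\sin q\sin r$. From $p>q$ and $r+s<1$ we get $|s|<\frac12$. The trivial solutions give only $r=s=0$, which is the family
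\[
F_0:\quad \alpha=2\gamma,\quad\beta=2\delta .
\]
Otherwise a long tile has $p=x_4$, $|s|=x_1$ and $\{q,|r|\}=\{x_2,x_3\}$, with $r,s$ of the same sign. A short tile has $q=x_1$, $r\in\{x_4,1-x_4\}$ and $\{p,s\}=\{x_2,x_3\}$. Keeping the candidates with angle sum above $2$ gives five families,
\[
\begin{array}{lll}
F_1:&(1-\theta,\ 2\theta,\ \frac23-\frac\theta2,\ \frac{3\theta}2),&\frac16<\theta<\frac13,\\[2pt]
F_2:&(2\theta,\ 1-\theta,\ \frac{3\theta}2,\ \frac23-\frac\theta2),&\frac13<\theta<\frac12,\\[2pt]
F_3:&(2\theta,\ \theta,\ \frac12+\frac\theta2,\ \frac16+\frac\theta2),&\frac13<\theta<\frac12,\\[2pt]
F_4:&(2\theta,\ \theta,\ \frac12+\frac{3\theta}2,\ \frac16+\frac\theta2),&\frac4{15}<\theta<\frac13,\\[2pt]
F_5:&(1-\theta,\ \frac13,\ \frac32-\frac{3\theta}2,\ \frac16+\frac\theta2),&\frac13<\theta<\frac12,
\end{array}
\]
and $29$ sporadic quadruples $(\alpha,\beta,\gamma,\delta)$,
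\begin{align*}
\tfrac1{42}\times{}&\ (40,18,35,17),\ (40,30,29,23),\ (40,30,11,7),\ (18,16,29,23),\\
&\ (18,16,31,23),\ (30,16,35,17),\ (30,16,37,17);\\
\tfrac1{60}\times{}&\ (54,32,31,19),\ (54,32,23,13),\ (56,18,49,17),\ (56,42,37,29),\\
&\ (56,42,19,13),\ (50,36,31,23),\ (42,16,49,17),\ (42,16,53,17);\\
\tfrac1{30}\times{}&\ (28,14,17,9),\ (26,16,17,11),\ (26,8,21,7),\ (28,18,25,17),\\
&\ (28,22,23,19),\ (26,18,22,16),\ (28,10,23,9),\ (28,18,19,13),\\
&\ (18,16,23,19),\ (18,16,25,19),\ (22,16,25,17),\ (22,16,27,17),\\
&\ (18,14,22,16),\ (18,14,26,16).
\end{align*}

One member of $F_0$ needs a separate argument.

\begin{lem}\label{forty}
The quadrilateral with angles $\frac1{10}(8,6,4,3)$ does not tile the sphere.
\end{lem}

\begin{proof}
We have $f=40$, $a\approx0.154$ and $b\approx0.313$, so $b$ is not a multiple of $a$. The possible vertices are the \emph{special} ones $\alpha^2\gamma,\alpha\gamma^3,\gamma^5$, and
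\[
\alpha\beta^2,\ \alpha\beta\delta^2,\ \alpha\delta^4,\ \beta^2\gamma^2,\ \beta\gamma^2\delta^2,\ \gamma^2\delta^4,\ [\beta\gamma],\ [\gamma\delta^2].
\]
The quantity $2\#\alpha+\#\gamma-(\text{angle sum})$ is $3$ at special vertices and $0$ at the others. Its total is $120-84=36$, so there are twelve special vertices. We allot at least four corners $\delta$ to each of them without overlap, which contradicts $f=40$.

Call a tile special if its $\gamma$ is at a special vertex.

\emph{Claim. If the edge $AB$ of a tile faces another $AB$ or an edge of $\gamma$, then the tile is not special.} In a special tile, $CB$ faces an edge of $\alpha$, another $CB$, or a $b$-edge. So at $B$ its edge $BC$ faces an edge of $\beta$ or $\delta$, or lies on the line. Under the hypothesis of the claim, $BA$ either faces an edge of another $\beta$ or lies on the line. In the first case the vertex is full, and we would get $\beta^3\cdots$ or $\beta^2\delta\cdots$. In the second the vertex is $[\beta\gamma]$, and $BC$ faces an edge of $\gamma$. This proves the claim.

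\emph{First allotment.} Consider a special tile. If its $b$-edge is matched, it is matched with the $b$-edge of another $\gamma$ at the special vertex. We then allot the $\delta$ of the tile to that vertex.

Otherwise $D$ is a half vertex $[\gamma\delta^2]$ with $DC$ on the line, and we allot both $\delta$ there. The edge $DA$ cannot face a $b$-edge. It cannot face another $DA$ either, since then $A$ would be at $\alpha^2\gamma$ with $AB$ facing an edge of $\gamma$, against the claim. So $DA$ faces $CB$, and
\begin{equation}\label{hasbeta}
\text{the vertex at the corner $A$ of this tile contains $\beta$.}
\end{equation}
The second $\delta$ at the half vertex then shares its $b$-edge with the $\gamma$. Hence nothing is allotted twice.

Every special vertex has a mismatch. So $\alpha\gamma^3$ and $\gamma^5$ have received at least four $\delta$, and $\alpha^2\gamma$ has received two.

\emph{Second allotment.} At $\alpha^2\gamma$, let $T_0$ contain the $\gamma$. Let $T_1$ be the tile along the edge $CB$ of $T_0$, and $T_2$ the third tile. There are three possibilities for the common edge of $T_1$ and $T_2$.
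\begin{enumerate}
\item It is $AD$ in both. Allot the $\delta$ of $T_1$ and of $T_2$.
\item It is $AD$ in one and $AB$ in the other. At its far end $Z$, an edge $DA$ faces $BA$.
\item It is $AB$ in both. At the corner $Z=D$ of $T_1$, the edge $DA$ faces the $BC$ of $T_0$.
\end{enumerate}
In the last two cases $Z$ is $\alpha\beta\delta^2$ or $\beta\gamma^2\delta^2$, and we allot its two $\delta$.

By the claim, the tiles whose $AD$ or $DA$ is named in these three cases are not special. Their $\delta$ are not at the half vertices used before, because their edges $DA$ face an edge of $\beta$ or $\delta$. The second $\delta$ at $Z$ was not allotted before either, since it would then share its $b$-edge with the first, making that tile special.

Finally, $Z$ has only one $\beta$ and two $\delta$. So two vertices $\alpha^2\gamma$ can compete only if the same $Z$ occurs in both the second and the third case. Then the $BA$ of $T_0$ faces a $DA$, so the corner $A$ of $T_0$ is at $\alpha^2\gamma$. This contradicts \eqref{hasbeta}.
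\end{proof}

\begin{prop}\label{ratI}
In situation (I), a rational tile is $T(\frac45,\frac25)$, $R$, or the tile of $S5$.
\end{prop}

\begin{proof}
Among the sporadic quadruples, $2-2L$ is an angle only for $\frac1{30}(26,8,21,7)$ and $\frac1{30}(18,14,22,16)$. In the first, $\gamma$ can only appear at $\beta^4\gamma\delta$. In the second, $\alpha$ can only appear at $\alpha\beta^3$. Both contradict counting.

In $F_2$ the only possible half vertex is $[\beta\delta]$. It needs $\theta=\frac49$, and then $\eps=\frac59$ is not of the form $\frac4f$. In $F_3$ no half vertex is possible. In $F_4$ we have $2-2L<S$. In $F_5$ the tile is short and the only half vertex is $[\beta^3]$, against Lemma \ref{short}.

In $F_1$ we have $\eps=2\theta-\frac13$. A half vertex is $[\beta\gamma]$ with $\theta=\frac29$, or $[\beta^j\delta^n]$ with $(4j+3n)\theta=2$. For $\theta=\frac29$ we get the tile of $S5$. For $\theta=\frac27$ the number $f$ is not an integer. The remaining cases, with their only half vertices, are
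\[
\tfrac1{24}(18,12,13,9),\ [\beta^2];\quad \tfrac1{30}(24,12,17,9),\ [\beta\delta^2];\quad \tfrac1{33}(27,12,19,9),\ [\beta^2\delta].
\]
In each case the number of $\gamma$ at a vertex is a multiple of $3$, so $\alpha\gamma\cdots$ is not a vertex. Also $b<2a$ by Lemma \ref{types}. All three half vertices contradict Lemma \ref{long}.

In $F_0$ we have $L=\alpha$ and $\eps=3\gamma+3\delta-2$, so $\gamma>\frac13$. This rules out $\alpha^3$, and also $\alpha^2\beta$, which gives $\eps=1-3\gamma$. A half vertex gives an equation $j\gamma+n\delta=1$.

For $\alpha^2\gamma$ we have $\gamma=\frac25$ and $\frac4{15}<\delta<\frac25$, so $\delta=\frac13$ or $\frac3{10}$. The first is $T(\frac45,\frac25)$, and the second is excluded by Lemma \ref{forty}.

For $\alpha^2\delta$ we have $\delta=2-4\gamma$ and $\frac25<\gamma<\frac49$, so $\gamma=\frac37$, $\frac5{12}$ or $\frac7{16}$. The first is $R$. In the other two, $\gamma$ is at no half vertex, and $\delta$ is a $b$-end at $\alpha^2\delta$. Lemma \ref{long} gives $b=2a$. But $(a,b)\approx(0.229,0.492)$ and $(0.128,0.250)$ respectively.
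\end{proof}

\begin{prop}\label{ratII}
In situation (II), a rational tile can only be $R$.
\end{prop}

\begin{proof}
Recall that $\eps=\frac4f\le\frac47$ and $|s|<\frac\beta2$.

\emph{Case $\alpha\gamma^2$.} Here $\gamma\ne\frac12$, and \eqref{cool} and \eqref{sum} become
\begin{equation}\label{ag2}
\sin\tfrac16\,\sin s=\sin(\gamma-\tfrac12)\,\sin\tfrac\beta2,\qquad \eps=\tfrac32\beta+s-\gamma .
\end{equation}
So $|\gamma-\frac12|<\frac16$. A trivial solution has $\beta=\frac13$ and $s=\gamma-\frac12$, giving $\eps=0$. In Theorem \ref{my} we always have $x_4>\frac16$. Hence $x_1=|\gamma-\frac12|$, $x_4=\frac\beta2$, and $\frac16$ is a middle entry.

The solutions with an admissible $\eps$ are those with $\beta=2\gamma$, from the first family, and
\[
\tfrac1{30}(26,16,17,11),\quad\tfrac1{30}(36,18,12,4),\quad\tfrac1{30}(34,16,13,5).
\]
The last allows only the half vertex $[\delta^6]$, against \eqref{term}. The others allow no vertex $\alpha\beta^k\delta^n$ with $k+n\ge2$ and $n\le2$.

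\emph{Case $\alpha\beta^2$.} Here $\beta<\frac23$, $r=\beta+\gamma-1$, and
\[
\sin(\tfrac12-\tfrac\beta2)\,\sin s=\sin\tfrac16\,\sin r,\qquad \eps=1-\tfrac32\beta+r+s .
\]
From $|s|<\frac\beta2$ we get $|\sin r|<\sin\beta$, which forces $r>-\frac12$. Also $r<\min(\beta,1-\beta)\le\frac12$.

The two families in Theorem \ref{my} would give $|s|=\frac\beta2$. The sporadic solutions with an admissible $\eps$ give $\frac1{30}(32,14,13,5)$ and $\frac1{30}(36,12,13,3)$. The first allows only the half vertex $[\delta^6]$. In the second, $\alpha\gamma^k\delta^n$ can only be $\alpha\delta^8$. Both contradict \eqref{term}.

One trivial solution is $|s|=\frac16$, $|r|=\frac12-\frac\beta2$, with $\beta>\frac13$. Negative signs give $\eps=\frac13-\beta<0$. Positive signs give $\eps=\frac53-2\beta$, so $\beta>\frac12$. This is $F_2$, where we saw that no half vertex is possible.

The other trivial solution is $r=s=0$. Then $\alpha\gamma^k\delta^n$ gives $k\gamma+n\delta=4\delta$, with $k\ge1$ by \eqref{term}. We have $\gamma>\delta$, the vertex $\alpha\gamma\delta$ is excluded, and $\gamma=2\delta$ gives $\alpha=1$. So $(k,n)=(2,1)$ or $(3,0)$. The first is $R$, and the second is excluded by Lemma \ref{forty}.
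\end{proof}

\section{Non-rational Angles}\label{nonrat}

In this section some angle is not rational. Choose a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ that kills $1$ but not all four angles. Let $w_\theta$ be the image of the angle $\theta$. The sum of $w$ is zero over the four corners of the tile, and also over the corners at any vertex.

\begin{prop}\label{irrII}
Situation (II) does not occur for non-rational angles.
\end{prop}

\begin{proof}
We have $w_\alpha=-2w_u$ and $w_u=w_y+w_\delta$, so $(w_y,w_\delta)\ne(0,0)$. The vertex $\alpha y^k\delta^n$ and a half vertex $[u^iy^j\delta^m]$ give
\[
(k-2)w_y+(n-2)w_\delta=0,\qquad (i+j)w_y+(i+m)w_\delta=0 .
\]
So $(k-2,n-2)$ is a multiple of $(i+j,i+m)$. As $\min(k,n)\le1$, we get $k,n\le2$. Since $\delta<u$, we also have $(k,n)\ne(0,2)$.

\emph{Case $(k,n)=(1,1)$.} Then $y=\beta$ and $u=\gamma=\eps$, and $\alpha$ appears only at $\alpha\gamma^2$ and $\alpha\beta\delta$. By counting, at least $\frac f2$ vertices are $\alpha\beta\delta$. Lemma \ref{mis} gives $\frac f2\le h\le4$, so $h=4$. By \eqref{few}, all full vertices contain $\alpha$, so $f\ge8$. Thus $f=8$ and $\alpha=1$, a contradiction.

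\emph{Case $k=2$.} Then $w_\delta=0$ and $w_u=w_y\ne0$. Vertices without $\alpha$ contain only $\delta$. By \eqref{term} they are $[\delta^2]$, so $\delta=\frac12$. If $n=1$, then $u=y+\frac14>\frac34$, against $\alpha>u$.

If $n=0$, then $u=y$, and no vertex contains both $\alpha$ and $\delta$. So every $\delta$ is at $[\delta^2]$, where the two $b$-edges must be matched. Hence there is no mismatch. But the edges $DA$ on the line lead to full vertices, so they lie on a fault, a contradiction.

\emph{Case $(k,n)=(1,2)$.} Then $w_y=0$, $y=2\eps$ and $u=\delta+\eps$. The half vertices are $[y^m]$, and $f=8m\ge16$. The corners $\alpha,u,\delta$ appear only at $\alpha u^2$ and $\alpha y\delta^2$, which occur $\frac f2$ times each.

If $y=\gamma$, then each $\alpha\gamma\delta^2$ has a mismatch. By Lemma \ref{mis} these are all the mismatches, and all faults are $(aa\,|\,b)$. Their $a$-edges have $\gamma$ at the half vertex, so their $a$-ends are $\beta$. But $\alpha\gamma\delta^2$ has no $\beta$.

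If $y=\beta$, then \eqref{ag2} becomes $\sin\gamma\cos2\eps=\cos\gamma\,(\sin2\eps-2\sin\eps)$. As $2\eps\le\frac12$, this gives $\gamma\ge\frac12$. From $\delta<\beta$ we get $\gamma<3\eps=\frac3{2m}$. So $m=2$, and then $\gamma=\frac12$ and $\alpha=1$, a contradiction.
\end{proof}

\begin{lem}\label{pair}
In situation (I), the corners can be named $L,t,y,z$ so that $y,z$ are non-rational, $y+z=1$, and one of the following holds.
\begin{itemize}
\item $L^3$ is a vertex and $t\in\{\frac25,\frac49,\frac12\}$.
\item $L^2t$ is a vertex and $(L,t)=(1-\frac1l,\frac2l)$, where $f=4l$ and $l\ge4$ is an integer.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Case $L^3$.} Here $S>\frac13$, so half vertices have degree $2$. Hence we can name the corners so that $w_t=0$ and $w_y=-w_z\ne0$. Then $y$ and $z$ appear equally often at each vertex.

If $y+z\ne1$, the half vertex is $[t^2]$. Then $\frac56<y+z<\frac43$, and no vertex can contain $yz$. So $y+z=1$ and $\frac13<t<\frac23$. Some vertex has more $t$ than $L$. It is $t^n$, $[t^n]$, $yzt^n$ or $Lt^n$, and this gives the three values of $t$.

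From now on $L^2x$ is a vertex with $x\ne L$, and $y,z$ are the other two corners. We have $y+z=L+\eps$. Lemma \ref{types} gives $x\ge S>\frac12(x+\eps)$, so $x>\eps$.

\emph{Case $w_L=0$.} Again $y$ and $z$ appear equally often at each vertex. Suppose $y+z\ne1$. Then a vertex with $yz$ is full. It is not $Lyz\cdots$ or $y^2z^2\cdots$, because the remainders $x-\eps$ and $x-2\eps$ are non-zero and less than $x$. It is not $xyz$, because $L\ne\eps$. So it is $x^nyz$ with $n\ge2$, against counting.

Thus $y+z=1$, $L=1-\eps$ and $t=x=2\eps$. A vertex with more $t$ than $L$ has one of the four forms above, and each makes $l=\frac1\eps$ an integer. From $L>t$ we get $l\ge4$.

\emph{Case $w_L\ne0$.} We show that this is impossible. Scale so that $w_L=1$, $w_x=-2$ and $w_y+w_z=1$. Since $y+z>L$, a half vertex with both $y$ and $z$ would be $[yz]$, against $w_y+w_z\ne0$. So after naming $y,z$ suitably, there is a half vertex $[x^jy^k]$ with $j\ge0$ and $k\ge1$. Then $w_y=\frac{2j}k$.

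Replacing each angle $\theta$ by $\theta'=\theta+\frac12xw_\theta$ changes neither the vertex sums nor \eqref{sum}. It gives
\[
L'=1,\quad x'=0,\quad y'=\tfrac1k,\quad z'=1+\eps-\tfrac1k .
\]
By counting, there is a full or half vertex $V=L^ix^{j'}y^{k'}z^n$ with $n>k'$. It satisfies
\[
i+\tfrac{k'}k+nz'\in\{1,2\},\qquad 2j'=i+n-\tfrac{2j}k(n-k') .
\]
There are three possibilities.
\begin{itemize}
\item $k=1$. Then $j\ge1$ and $z'=\eps$. The first relation gives $n\ge2$ and $i+k'\le1$. The second gives $n\le i+2k'$. So $V=yz^2$.
\item $k\ge2$ and $z'=1$. Then $k'=0$ and $i+n\le2$. The degree of $V$ forces $j'\ge1$, so $j=0$. Then $w_z=1$ and $z=L$, which is false.
\item $k\ge2$ and $z'\ne1$. Then $z'>\frac12$. Either $n=2$, $k'=1$ and $\eps=\frac1{2k}$, so that $V=yz^2$, or $V=xyz^2$ with $j=0$. Or else $n=3$ and $k=2$, so that $V=z^3$ with $j=1$.
\end{itemize}

Suppose $V=yz^2$. Then $z<L$ gives $y>x$. So $y+z=1+\frac y2>1+\frac x2=L+x$, against Lemma \ref{types}.

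Suppose $V=xyz^2$. Then $w_y=0$, $w_z=1$, $y=\frac1k$ and $f=8k$. A vertex with $m$ copies of $x$ has $2m$ copies of $L$ and $z$ together, and $z=L-\frac y2$. So the possible vertices are $L^2x$, $xyz^2$, $y^{2k}$ and $[y^k]$. The first two occur $4k\ge8$ times each, and $h\le4$.

For a short tile, Lemma \ref{short} gives $y=\delta$, and then $\delta$ is a $b$-end at $xyz^2$, against the same lemma. For a long tile, $L^2x$ has a mismatch if $x\ne\beta$, and $xyz^2$ has one if $x=\beta$. By Lemma \ref{mis} these are all the mismatches, and all faults are $(aa\,|\,b)$. If $x=\beta$, this contradicts $b<2a$. If $x\ne\beta$, all $b$-ends are $x$, whereas $(aa\,|\,b)$ has both $\gamma$ and $\delta$ as $b$-ends.

Suppose $V=z^3$. Then $w_y=1$, $w_z=0$, and the possible vertices are $L^2x$, $z^3$, $[xy^2]$ and $x^2y^4$. Also $z\ne S$, because $y<\frac12$. We go through the four choices of $z$.
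\begin{itemize}
\item If $z=\delta$, the tile is short and $\delta^3$ contradicts Lemma \ref{short}.
\item If $z=\gamma$, the tile is long. By Lemma \ref{long}, the half vertex is $[\beta\delta^2]$ and $b=2a$. But then $x=\beta$, which gives $b<2a$.
\item If $z=\alpha$, then all edges leading to $\alpha$ are matched in pairs. So every vertex has an even total number of $\beta$ and $\delta$. This fails at $[xy^2]$.
\item If $z=\beta$, then likewise every vertex has an even total number of $\alpha$ and $\gamma$. So $L^2x=\alpha^2\delta$, and $\alpha\gamma\cdots$ is not a vertex. But at $\beta^3$ some $BA$ faces a $BC$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{irrI}
In situation (I), a non-rational tile is in the second or third item of the main theorem, or is the tile of $S2$, $S4$ or $QP_6$.
\end{prop}

\begin{proof}
We use the names of Lemma \ref{pair}. The corners $y,z$ appear equally often at each vertex. They never meet $L$, and they meet $t$ only at $yzt^m$, when $t=\frac1m$.

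\emph{Case $\{y,z\}\ne\{\beta,\delta\}$.} Then $L$ and $t$ are joined by an edge $e$ of the tile. Each of the three corners at $L^3$ or $L^2t$ has one copy of $e$. So one copy faces an edge leading to $y$ or $z$. Let $W$ be the far end of this copy. If the two edges are matched, then $W=yzt^m$.

Otherwise we claim that $W=[t^m]$ with $e$ on the line. This is clear if $e$ is the shorter edge. It is the longer one only if the tile is short, $e=BC$ and $\{y,z\}=\{\alpha,\delta\}$. There the claim could fail only on a fault $(bb\,|\,a)$. Its half vertex has two $\delta$, but the only half vertex with $\delta$ is $[\alpha\delta]$.

Thus $t=\frac1m$. For $L^3$ this means $t=\frac12$. For $L^2t$ we have $l=2m$, and $L$ appears only at $L^2t$, which occurs $4m$ times. The other $4m$ copies of $t$ fill at most four vertices $W$. Each $W$ is reached by at most two of our edges: at $[t^m]$ only two edges lie on the line, and at $yzt^m$ only two edges lead from $y,z$ to $L$ or $t$. So $4m\le8$, and again $t=\frac12$.

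One of $y,z$ is less than $\frac12$, so $t\ne S$. This leaves $(L,t)=(\gamma,\delta)$ or $(\alpha,\beta)$.

If $(L,t)=(\gamma,\delta)$, then $e$ is an unmatched $b$-edge on the line at $[\delta^2]$. By Lemma \ref{short}, the other $b$-edge there is also on the line. So the fault is $(bb\,|\,a)$, with $\gamma$ at both ends. Its $a$-edge has a corner $\alpha$ or $\beta$, but $\gamma$ meets neither.

If $(L,t)=(\alpha,\beta)$ and $\alpha=\frac23$, then $\alpha$ appears only at $\alpha^3$. So every vertex has an even total number of $\beta$ and $\delta$, which fails at $W=\beta^2\gamma\delta$. Hence $\alpha=\frac34$, $\beta=\frac12$ and $\gamma+\delta=1$. Then \eqref{cool} determines $\delta$, and we have the tile of $S4$.

\emph{Case $\{y,z\}=\{\beta,\delta\}$.} The tile is $T(\alpha,\gamma)$ with $\{\alpha,\gamma\}=\{L,t\}$. For a short tile, $\gamma+\delta<1+\beta$ gives $\gamma<2\beta<2\alpha$. So $(\gamma,\alpha)=(1-\frac1l,\frac2l)$ is possible only for $l=4$, which is the tile of $S2$. Every other value gives a tile in the statement, except $(L,t)=(\frac23,\frac49)$. It remains to exclude this.

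The vertices are then $L^3$, $Lt^3$, $[\beta\delta]$ and $\beta^2\delta^2$. By Lemmas \ref{short}, \ref{long} and \ref{types}, $\delta$ is never a $b$-end. So each $DA$ is matched with an edge of a $\beta$, and this pairs the corners $\delta$ with the corners $\beta$. Call these edges \emph{inner}. At $A$, an edge $AD$ therefore faces an $AB$ or a $CB$.

The other two edges of a pair form a straight arc of length $a+b$, which we call a \emph{side}. Its ends are at vertices $L^3$ or $Lt^3$. At these vertices sides face sides, so the sides are glued in pairs along their whole length.

Suppose the tile is long. The three tiles at $\alpha^3$ form an equilateral triangle bounded by three sides. At $\alpha\gamma^3$, the edge $AD$ faces a $CB$, and neither of these two tiles is in a triangle. The other two $\gamma$ have no inner edge, so they are adjacent corners of triangles. Thus at each corner of a triangle, exactly one of the two sides is glued to a triangle. This is impossible with three corners.

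Suppose the tile is short. At $\alpha^3\gamma$, name the tiles of the three $\alpha$ so that $AD$ of $T_1$ faces $CB$, $AD$ of $T_2$ faces $AB$ of $T_1$, and $AD$ of $T_3$ faces $AB$ of $T_2$. Every tile is of one of these three kinds. The third kind has $BC$ inner, so its $\gamma$ is at $\alpha^3\gamma$. The first two kinds have $\gamma$ at $\gamma^3$.

Colour a side black if it has an end at $\alpha^3\gamma$. The side through $CD$ of $T_1$ continues along an edge $BA$, so it is black. The side through $CB$ of $T_2$ continues along $DC$ of $T_3$, so it is black. The side formed by $CB$ of $T_1$ and $DC$ of $T_2$ is not black. So each corner at $\gamma^3$ has exactly one black side. Three black sides cannot be glued in pairs, a contradiction.
\end{proof}

\section{Geometric Realisation}\label{geom}

Suppose copies of a spherical polygon are glued into a closed connected surface of area $4\pi$, with total angle $2\pi$ at every point. The surface has constant curvature $1$, so it is the unit sphere and the copies tile it. This applies to the gluing pattern of $E$ for every earth map tile. The other tiles of the first item are realised in \cite{cl}.

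\begin{lem}\label{exist}
If $\alpha,\gamma<1$, $\alpha+\gamma>1$, $\gamma<2\alpha$ and $\alpha\ne\gamma$, then $T(\alpha,\gamma)$ exists and is convex.
\end{lem}

\begin{proof}
Take an isosceles triangle $ACC'$ with angle $\alpha$ at $A$ and base angles $\frac\gamma2$. Choose $B$ on $CC'$ with $\angle CAB=\frac\gamma2$, so that $AB=BC$. Rotate $\triangle ABC'$ about $A$ until $C'$ reaches $C$, and let $D$ be the image of $B$. Then $ABCD$ has the required angles, and $DA=AB=BC$. Finally $CD=BC'\ne BC$, because $\alpha\ne\gamma$.
\end{proof}

If $\alpha=\frac2n$, then $n$ rotated copies of $T(\alpha,\gamma)$ around $A$ fill a regular $n$-gon with angle $\gamma$. Applying this to the faces of the cube, the dodecahedron and the icosahedron gives tilings for the third item.

\begin{prop}
For $l\ge4$, the sphere is tiled by $4l$ copies of $T(1-\frac1l,\frac2l)$.
\end{prop}

\begin{proof}
Take tiles $A_iB_iC_iD_i$ and $A_i'B_i'C_i'D_i'$ for $i$ modulo $2l$. Glue
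\[
A_iB_i\sim A_i'D_i',\qquad A_iD_i\sim C_{i+1}'B_{i+1}',
\]
with endpoints identified in the order written. Since $\beta+\delta=1$, the remaining edges form straight arcs of length $a+b$,
\[
\sigma_i=C_iB_i+D_i'C_i',\qquad \tau_i=C_iD_i+B_{i+1}'A_{i+1}' .
\]
Glue $\sigma_i$ to $\tau_{i-2}$. The full vertices are $\{A_i,A_i',C_{i+1}'\}$, of type $\alpha^2\gamma$, and two poles $\gamma^l$, formed by the $C_i$ with $i$ even and with $i$ odd. All angle sums are $2$, and the total area is $4\pi$.
\end{proof}

\begin{prop}
The sphere is tiled by $28$ copies of $R$.
\end{prop}

\begin{proof}
Take a triangle $OAB$ with angles $\frac13,\frac37,\frac27$ at $O,A,B$, and add its mirror images in $OA$ and in $OB$. The three angles at $O$ make a straight angle, and the union is $R$. This subdivision of the tiles in $F_0$ was observed by Coolsaet \cite{co}.

Take seven copies $A_iB_iC_iD_i$ and glue
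\begin{gather*}
A_1D_1\sim D_2A_2,\quad B_1C_1\sim C_1B_1,\quad A_5D_5\sim D_5A_5,\quad C_3D_3\sim D_6C_6,\\
A_2B_2\sim A_3B_3,\quad B_2C_2\sim A_4B_4,\quad B_3C_3\sim A_4D_4,\\
A_5B_5\sim A_6B_6,\quad B_5C_5\sim A_7B_7,\quad B_6C_6\sim A_7D_7 .
\end{gather*}
Two of these gluings fold an edge at its midpoint. Since $\beta+\gamma=\gamma+2\delta=1$, each of the sets
\[
\{B_1,C_1\},\ \{C_2,B_4\},\ \{C_5,B_7\},\ \{D_4,C_3,D_6\},\ \{D_7,C_6,D_3\}
\]
makes a straight angle. So the ten remaining edges form five straight arcs of length $a+b$,
\begin{gather*}
\sigma_1=D_1C_1+B_1A_1,\quad \sigma_2=D_2C_2+B_4C_4,\quad \sigma_3=D_5C_5+B_7C_7,\\
\sigma_4=A_6D_6+D_4C_4,\quad \sigma_5=A_3D_3+D_7C_7 .
\end{gather*}
Glue $\sigma_1$ to $\sigma_5$ and $\sigma_3$ to $\sigma_4$ in the directions written, and fold $\sigma_2$ at its midpoint. The remaining corners form the vertices
\[
\{D_1,A_2,A_3\},\ \{D_5,A_5,A_6\},\ \{B_2,B_3,A_4\},\ \{B_5,B_6,A_7\},\ \{A_1,D_2,C_4,C_7\}.
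\]
They have types $\alpha^2\delta$, $\alpha\beta^2$ and $\alpha\gamma^2\delta$, all with angle sum $2$.

We obtain a closed connected surface of area $\pi$ and curvature $1$. Its only singularities are the three folding points, each of cone angle $\pi$. By the Gauss--Bonnet formula it is a topological sphere. Its $\mathbb Z_2\times\mathbb Z_2$ cover branched over the three points is smooth and has area $4\pi$. This cover is the unit sphere, tiled by $28$ copies of $R$.
\end{proof}

\begin{proof}[Proof of the main theorem]
If $h=0$, the tile is in the first item by \cite{cl}. If $h>0$, the tile is in the list by Propositions \ref{sym}, \ref{noga}, \ref{noal}, \ref{ratI}, \ref{ratII}, \ref{irrII} and \ref{irrI}. Conversely, this section gives a tiling for every listed tile. Comparing angles with the tables of \cite{cl} shows that no tile in the last three items occurs in an edge-to-edge tiling.
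\end{proof}

The tiles of $S_{12}1$, $S_{16}1$ and $S6$ never arose in the case $h>0$. So every tiling by one of them is edge-to-edge, and is therefore the one described in \cite{cl}.

\begin{thebibliography}{99}

\bibitem{aehj} C.~Adams, C.~Edgar, P.~Hollander, L.~Jacoby. The rest of the tilings of the sphere by regular polygons. arXiv:2101.10743.

\bibitem{chlw} W.~Chen, J.~Liang, E.~Wang. Non-side-to-side tilings of the sphere by congruent triangles with any irrational angle. Preprint.

\bibitem{cl} H.~M.~Cheung, H.~P.~Luk. Rational angles and tilings of the sphere by congruent quadrilaterals. arXiv:2204.02748. Statement numbers refer to the 2022 preprint.

\bibitem{cly} H.~M.~Cheung, H.~P.~Luk, M.~Yan. Tilings of the sphere by congruent quadrilaterals or triangles. arXiv:2204.02736.

\bibitem{co} K.~Coolsaet. Spherical quadrangles with three equal sides and rational angles. \emph{Ars Math. Contemp.} 12 (2017), 415--424.

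\bibitem{da} R.~J.~M.~Dawson. Tilings of the sphere with isosceles triangles. \emph{Discrete Comput. Geom.} 30 (2003), 467--487.

\bibitem{dd} R.~J.~M.~Dawson, B.~Doyle. Tilings of the sphere with right triangles I: the asymptotically right families. \emph{Electron. J. Combin.} 13 (2006), R48.

\bibitem{lqwx} Y.~Liao, P.~Qian, E.~Wang, Y.~Xu. Tilings of the sphere by congruent quadrilaterals III: edge combination $a^3b$ with general angles. Preprint, 2022.

\bibitem{lsw} Y.~Liao, J.~Shu, E.~Wang. Tilings of the sphere by congruent pentagons IV: edge combination $a^4b$ with general angles. arXiv:2412.08492.

\bibitem{lw} Y.~Liao, E.~Wang. Tilings of the sphere by congruent quadrilaterals II: edge combination $a^3b$ with rational angles. \emph{Nagoya Math. J.} 253 (2024). arXiv:2205.14936.

\bibitem{ly} H.~P.~Luk, M.~Yan. Tilings of the sphere by congruent pentagons IV: edge combination $a^4b$. arXiv:2307.11453.

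\bibitem{my} G.~Myerson. Rational products of sines of rational angles. \emph{Aequationes Math.} 45 (1993), 70--82.

\bibitem{wy} E.~Wang, M.~Yan. Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$. \emph{Adv. Math.} 394 (2022), 107866.

\end{thebibliography}

\end{document}
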